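\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the strict Arakelov inequality]{Bicanonical forms and a short proof of\\ the strict Arakelov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
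\subjclass[2020]{14D06, 14D07, 32G15}
\keywords{Arakelov inequality, pluricanonical sheaf, Bochner identity, Griffiths--Yukawa coupling}

\begin{document}
\begin{abstract}
Consider a semistable family $f:X\to B$ of $n$-folds over a curve whose
smooth part has a hyperbolic base. Hu, L\"u and Zuo recently proved that only
line bundles can attain the Arakelov bound in $f_*\omega_{X/B}^{\otimes\nu}$.
We give a shorter proof. A Bochner identity attaches a bicanonical form $q$ to
each $\nu$-canonical form $s$ attaining the bound. The Cauchy--Schwarz
inequality gives $|q|=|s|^{2/\nu}$, and the triangle inequality shows that
$|q|$ is unique up to scale. The argument reproves the non-strict inequality,
and needs neither the Simpson correspondence nor the nilpotent orbit theorem.
It also shows, in every fibre dimension, that a line attaining the bound is a
power of a line in the first or second direct image.
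\end{abstract}
\maketitle

\section{Introduction}
All varieties are complex. Fix a smooth projective curve $B$, a smooth
projective variety $X$, and a semistable morphism $f:X\to B$ whose fibres are
connected of dimension $n\ge1$. Write $D$ for the reduced divisor of critical
values, and set
\[
 U=B\setminus D,\qquad \Omega=\omega_B(D),\qquad d=\deg\Omega,\qquad
 E_\nu=f_*\omega_{X/B}^{\otimes\nu}.
\]
Our standing hypothesis is $d>0$. The Arakelov inequality bounds the slope
$\mu(W)=\deg W/\rk W$ of a nonzero subsheaf $W\subseteq E_\nu$:
\begin{equation}\label{eq:weak}
 \mu(W)\le\frac{n\nu}{2}\,d.
\end{equation}

Bounds of this kind go back to Arakelov \cite{Ara71} for curves, and to
Faltings \cite{Fal83} and Deligne \cite{Del87} for abelian varieties. The
general form \eqref{eq:weak} is due to Viehweg--Zuo and
M\"oller--Viehweg--Zuo \cite{VZ06,MVZ06}. Tan \cite{Tan95} and Liu
\cite{Liu96} showed that it is strict for $W=E_1$ when the fibres are curves
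of genus at least two. Viehweg and Zuo \cite{VZ06} extended this to subbundles
of $E_1$ of rank at least two. For non-isotrivial families in any dimension,
L\"u, Yang and Zuo obtained strictness when $W$ defines a birational map, and
conjectured that $\rk W\ge2$ is enough for fibres of general type
\cite[Theorem~1.6 and Conjecture~1.7]{LYZ22}. Hu, L\"u and Zuo settled the
conjecture with no condition on the Kodaira dimension. The purpose of this note
is to give a simpler proof of their theorem.

\begin{maintheorem}[Hu--L\"u--Zuo {\cite[Theorem~A]{HLZ26}}]\label{thm:strict}
Let $\nu\ge1$ and let $W\subseteq E_\nu$ be a nonzero coherent subsheaf. Then
\eqref{eq:weak} holds, and it is strict if $\rk W\ge2$. If the bound is
attained, then $E_\nu$ has exactly one invertible subsheaf of degree
$n\nu d/2$, and this subsheaf is the maximal destabilizing subbundle.
\end{maintheorem}

The only earlier proof we know is the one in \cite[Section~2]{HLZ26}. The later
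papers of Pfammatter \cite{Pfa26} and Xu \cite{Xu26} treat bases of higher
dimension, and refer to \cite{HLZ26} for the rank criterion. The proof in
\cite{HLZ26} quotes \eqref{eq:weak} and builds a pencil on a toroidal
resolution of a fibre power of $X$. It computes the norms of the members of the
pencil by semistable reduction and the Simpson correspondence, and passes to a
fibre of the pencil by Rudin's equimeasurability theorem. The contradiction
comes from a second Arakelov inequality, which rests on a theorem of Deligne,
the nilpotent orbit theorem and Schmid's norm estimates.

We keep the fibre power and the cyclic cover, but use them only over open
subsets of $U$, and we need none of the other steps. Let $s$ be a
$\nu$-canonical form attaining the bound. Apply the Higgs field to $s^{1/\nu}$
as often as possible, take the complex conjugate, and multiply by $s^{1/\nu}$.
The result is a single-valued bicanonical form $q$. After normalization, on a
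general fibre,
\begin{equation}\label{eq:idea}
 \int|s|^{2/\nu}=\int\frac{|q|^2}{|s|^{2/\nu}}=|\lambda(q)|\le\int|q|,
\end{equation}
where $\lambda$ is the Griffiths--Yukawa coupling. The equalities come from a
Bochner identity applied to $s$, and the inequality from the same identity
applied to $q$. Together they force $|q|=|s|^{2/\nu}$. Since $\lambda$ is
linear and does not depend on $s$, they also determine $|q|$ up to scale.

The form $q$ describes the equality case as well.

\begin{maintheorem}[The equality case]\label{thm:parity}
Suppose that $L_\nu\subseteq E_\nu$ is a line bundle of degree $n\nu d/2$.
\begin{enumerate}
\item $E_2$ contains a line bundle $L_2\simeq\Omega^{\otimes n}$. If $\nu=2k$,
then $L_\nu=L_2^{\otimes k}$.
\item If $\nu$ is odd, then $L_\nu=L_1^{\otimes\nu}$ for a line bundle
$L_1\subseteq E_1$.
\item If the fibres are curves of genus $g\ge2$, then $U$ maps to a
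Teichm\"uller curve in $\mathcal M_g$.
\end{enumerate}
\end{maintheorem}

For curves of genus $g\ge2$ this is \cite[Theorem~B]{HLZ26}, and the case
$\nu=1$ of (3) is due to M\"oller \cite{Mol06}. For $n\ge2$, assertions (1) and
(2) appear to be new. They extend the description of the canonical ring in
\cite[Theorem~E]{HLZ26}, which is the case $n=1$ of the next corollary.

\begin{corollary}
If $B=\PP^1$ and $nd=4$, then the canonical ring of $X$ is $\CC$ or a
polynomial ring on one generator of degree $1$ or $2$.
\end{corollary}

\begin{proof}
We have $H^0(X,\nu K_X)=\Hom(\OO_{\PP^1}(2\nu),E_\nu)$ and $2\nu=n\nu d/2$. By
Theorem~\ref{thm:strict}, this space has dimension at most one. Suppose it is
nonzero for some $\nu\ge1$. Then Theorem~\ref{thm:parity} gives
$H^0(X,2K_X)\ne0$, and also $H^0(X,K_X)\ne0$ if $\nu$ is odd.
\end{proof}

Several ingredients are borrowed. The cyclic cover and the formula in
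Lemma~\ref{lem:cover} are due to Viehweg and Zuo \cite[Section~4]{VZ02}; see
also \cite[Proposition~2.4]{LYZ22}. The conclusion of
Proposition~\ref{prop:bochner} is the known structure of a maximal Higgs field
\cite{VZ03,VZ06}, which appears in \cite[Lemmas~2.3--2.5]{HLZ26}. We derive it
by writing out, in a special case, the Bochner formula for a morphism of
harmonic bundles; compare \cite{Sim90}. The device of multiplying determinants
and exchanging variables is from \cite[Lemma~2.1]{HLZ26}. For curves, a form of
Proposition~\ref{prop:q} is obtained in \cite[Section~3.2]{HLZ26} from the
Teichm\"uller metric. The proof of Corollary~\ref{cor:unique} is the classical
uniqueness argument for an extremal quadratic differential. The new step is the
construction of $q$ together with \eqref{eq:idea}.

Section~\ref{sec:strict} contains the whole proof of
Theorem~\ref{thm:strict}, and Section~\ref{sec:equality} proves
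Theorem~\ref{thm:parity}. We do not treat the results of \cite{HLZ26} on
Kobayashi geodesics in higher fibre dimension.

\section{The Arakelov inequality and its strictness}\label{sec:strict}
Section~\ref{sec:setup} turns the degree condition into a boundedness condition
over $U$. Section~\ref{sec:bochner} proves the Bochner identity,
Section~\ref{sec:q} constructs the form $q$, and Section~\ref{sec:proof}
deduces Theorem~\ref{thm:strict}.

\subsection{Setup and bounded forms}\label{sec:setup}
Because $d>0$, the curve $U$ has a Poincar\'e metric $\rho^2|dt|^2$, which we
normalize by $\partial_t\partial_{\bar t}\log\rho=\rho^2$. Put
$\Delta=\rho^{-2}\partial_t\partial_{\bar t}$. The \textbf{curvature} of a
Hermitian line bundle on $U$ is the function $-\Delta\log|e|^2$, where $e$ is a
local holomorphic frame. The bundle $K=\Omega|_U$, with $|dt|=\rho^{-1}$, has
curvature $2$. If $t$ is a coordinate centred at a point of $D$, then $|dt/t|$
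is comparable to $\ell(t):=\log(1/|t|)$.

Let $p:V\to U$ be a smooth projective morphism with connected fibres of
dimension $N\ge1$, and write $\omega=\omega_{V/U}$. Let $L$ be an algebraic
line bundle on $U$ with a smooth Hermitian metric. A section $s$ of
$\omega^\nu\otimes p^*L^{-1}$, written in local frames as
$\psi\,\alpha^\nu\otimes e^{-1}$, defines a density on the fibres and a
continuous function on $U$:
\[
 |s|^{2/\nu}=\bigl(|\psi|/|e|\bigr)^{2/\nu}\,i^{N^2}\alpha\wedge\bar\alpha,
 \qquad I(s)(b)=\int_{V_b}|s|^{2/\nu}.
\]
We call $s$ a \textbf{bounded $\nu$-canonical form of weight $m$} if $s$ is
algebraic and nonzero, $L$ has constant curvature $\nu m$, and $I(s)$ is
bounded on $U$.

\begin{lemma}\label{lem:bounded}
Let $V$ be the $k$-fold fibre power of $f^{-1}(U)$ over $U$, so that $N=kn$.
Let $L$ be a line bundle on $B$ with a nonzero map $L\to E_\nu^{\otimes k}$,
and suppose that $m:=2\deg L/(\nu d)\ge N$. Then, for a suitable metric on
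$L|_U$, the induced section $s$ of $\omega^\nu\otimes p^*L^{-1}$ is a bounded
form of weight $m$.
\end{lemma}

\begin{proof}
The bundle $L^d\otimes\Omega^{-\deg L}$ has degree zero, so it has a flat
Hermitian metric on $B$. Together with the metric of $K$, this gives $L|_U$ a
metric of curvature $2\deg L/d=\nu m$. For a frame $e$ of $L$ at a point of
$D$, the function $|e|^{2/\nu}$ is comparable to $\ell(t)^m$.

Cover the fibre over that point by finitely many small polydiscs in $X$ on
which $t=z_0\cdots z_a$, with $a\le n$ and all $|z_i|<1$. There $\omega_{X/B}$
is generated by
\[
 \frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_a}{z_a}\wedge dz_{a+1}\wedge\dots\wedge dz_n,
\]
and $|z_i|\ge|t|$ on $X_t$ for $i\le a$. Hence
$\int_{X_t}|\sigma|^{2/\nu}=O(\ell(t)^n)$ for every local section $\sigma$ of
$E_\nu$. The image of $e$ is a finite sum of tensors
$\sigma_1\otimes\dots\otimes\sigma_k$ of such sections. By Fubini's theorem,
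$I(s)=O(\ell(t)^{N-m})=O(1)$.
\end{proof}

\subsection{Cyclic covers and a Bochner identity}\label{sec:bochner}
In this subsection and the next, $p:V\to U$ is any smooth family as above.
Choose a $C^\infty$ splitting of $T_V\to p^*T_U$. Applying $\bar\partial$ along
the fibres gives Kodaira--Spencer forms
$\beta_b\in\mathcal A^{0,1}(V_b,T_{V_b})\otimes K_b$, which depend smoothly on
$b\in U$. Write $\beta^j$ for $j$-fold contraction with $\beta$. For a section
$q$ of $\omega^2\otimes p^*K^{-N}$, locally a product $\alpha_1\alpha_2$ of
twisted relative $N$-forms, put
\[
 \lambda(q)(b)=\frac1{N!}\int_{V_b}(\beta^N\alpha_1)\wedge\alpha_2 .
\]
The integrand is bilinear over functions, so it depends only on $q$. Thus
$\lambda(q)$ is a continuous function on $U$, and it is linear in $q$.

Now let $s$ be a bounded $\nu$-canonical form of weight $m$. Over a dense
Zariski open set $U^\circ\subseteq U$ write $L=A^\nu$. The line bundle $A$
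inherits a metric of curvature $m$. The equation $\xi^\nu=s$ defines a cyclic
cover of $p^{-1}(U^\circ)$ inside the total space of $\omega\otimes p^*A^{-1}$.
It carries an action of the group $G$ of $\nu$-th roots of unity. Let $Z$ be a
$G$-equivariant projective resolution of this possibly reducible cover, with no
modification over $\{s\ne0\}$, and let $\pi:Z\to V$ be the projection. Shrink
$U^\circ$ so that $p_Z=p\circ\pi$ is smooth and $\pi^*s$ vanishes on no
component of a fibre.

Let $\cH^j$ be the primitive part of $R^jp_{Z*}\Omega^{N-j}_{Z/U^\circ}$ for
some relative polarization. It has the Hodge metric
$\|u\|^2=|\int_{Z_b}u\wedge\bar u|$, the Chern connection $\nabla$, and the
Higgs field $\theta:\cH^j\to\cH^{j+1}\otimes K$, with adjoint $\theta^*$. We
use three classical facts.
\begin{enumerate}
\item[(H1)] After trivializing $K_b$, the map $\theta$ at $b$ is the connecting
map of
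\[
 0\to\Omega^{N-j-1}_{Z_b}\to\Omega_Z^{N-j}|_{Z_b}\to\Omega^{N-j}_{Z_b}\to0,
\]
that is, cup product with the Kodaira--Spencer class
\cite[Chapter~10]{Voi02}.
\item[(H2)] The connection $\nabla$ is the type-preserving part of the
Gauss--Manin connection. If $M$ is a Hermitian line bundle of curvature $c$ and
$u$ is a holomorphic section of $\cH^j\otimes M$, then Griffiths' curvature
formula \cite[Lemma~7.18]{Sch73} gives
\[
 \Delta\|u\|^2=\|\nabla u\|^2+\|\theta^*u\|^2-\|\theta u\|^2-c\|u\|^2.
\]
\item[(H3)] On a punctured disc in $U^\circ$, the Higgs field is bounded with
respect to the Poincar\'e metric of that punctured disc. This is the
distance-decreasing property of period maps \cite[Section~3]{Sch73}.
\end{enumerate}

Locally $\xi=\phi\,\pi^*\alpha$, where $\alpha$ is a frame of
$\omega\otimes p^*A^{-1}$ and $\phi$ is a holomorphic function on $Z$. Pulling
back $\alpha$ as a differential form, we view $\xi$ as a section $u_0$ of
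$\cH^0\otimes A^{-1}$. It satisfies $\|u_0\|^2=\nu I(s)>0$. Put
\[
 u_j=\theta^ju_0\in H^0(U^\circ,\cH^j\otimes K^j\otimes A^{-1}),\qquad 0\le j\le N.
\]

\begin{lemma}\label{lem:cover}
Up to sign, $u_j(b)$ is the Dolbeault class of the smooth form
$\phi\,\pi^*(\beta^j\alpha)$ on $Z_b$. The functions $\|u_j\|$ are bounded on
$U^\circ$.
\end{lemma}

\begin{proof}
Trivialize $K_b$ and $A_b$ by unit vectors. Take the sequences of (H1) for $V$
in place of $Z$, and tensor them with $\omega_{V_b}^{-1}$. Their connecting
maps are contraction with $\pm\beta_b$. So the $j$-th iterate sends
$1\in H^0(V_b,\Omega^N_{V_b}\otimes\omega_{V_b}^{-1})$ to the class of
$\pm(\beta^j\alpha)\otimes\alpha^{-1}$. The rule
$\tau\otimes\alpha^{-1}\mapsto\phi\,\pi^*\tau$ maps these sequences to the
sequences for $Z$, and sends $1$ to $u_0(b)$. The first assertion follows from
the naturality of connecting maps.

Near a point of $D$, (H3) gives $\|u_j\|\le C\|u_0\|$, and $\|u_0\|$ is bounded
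by hypothesis. It remains to bound $\|u_j\|$ on $S\cap U^\circ$ for a compact
set $S\subseteq U$. Fix a K\"ahler form $\gamma$ on $V$. For
$b\in S\cap U^\circ$, add a small K\"ahler form on $Z_b$ to $\pi^*\gamma$, so
that the sum has volume at most $\nu\operatorname{vol}_\gamma(V_b)+1$. For this
metric, $\pi^*$ does not increase the pointwise norm of a form. The pointwise
norms of $\beta$ and $s$ are bounded on the compact set $p^{-1}(S)$. Therefore
the $L^2$ norm of $\phi\,\pi^*(\beta^j\alpha)$ is bounded independently of $b$.
The same holds for its harmonic projection $h$, and
$\|u_j(b)\|^2=|\int h\wedge\bar h|\le\|h\|^2_{L^2}$.
\end{proof}

Suppose that $\eta$ is a holomorphic section of
$\cH^0\otimes K^{-N}\otimes A$, and that $u_0\eta=\pi^*q$ as bicanonical forms,
for a section $q$ of $\omega^2\otimes p^*K^{-N}$. Since $\pi$ has degree $\nu$,
the case $j=N$ of the lemma gives
\begin{equation}\label{eq:pairing}
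 \Bigl|\int_{Z_b}u_N\wedge\eta\Bigr|=\nu\,N!\,|\lambda(q)(b)|\qquad(b\in U^\circ).
\end{equation}

\begin{proposition}\label{prop:bochner}
Let $s$ be a bounded form of weight $m\ge N$. Then $m=N$, every $u_j$ is
parallel for $\nabla$, and $\|u_N\|=N!\,\|u_0\|$. In particular, $I(s)$ is a
positive constant on $U$.
\end{proposition}

\begin{proof}
Put $c_j=j(N+1-j)$, so that $c_0=c_{N+1}=0$ and $c_{j+1}-c_j=N-2j$. For
$0\le j\le N$ set
\[
 y_j=\frac{\|u_j\|^2}{c_1\cdots c_j},\qquad
 R_j=\frac{\|\nabla u_j\|^2+\|\theta^*u_j-c_ju_{j-1}\|^2}{c_1\cdots c_j}\ge0,
\]
and let $u_j$ and $y_j$ be zero for $j=-1$ and $j=N+1$. For $j\ge1$ we have
$\langle\theta^*u_j,u_{j-1}\rangle=\|u_j\|^2$. Hence, for $0\le j\le N$,
\[
 \|\theta^*u_j\|^2=\|\theta^*u_j-c_ju_{j-1}\|^2+2c_j\|u_j\|^2-c_j^2\|u_{j-1}\|^2.
\]
The bundle $K^j\otimes A^{-1}$ has curvature $2j-m$, so (H2) becomes
\[
 \Delta y_j=R_j+(2c_j+m-2j)\,y_j-c_jy_{j-1}-c_{j+1}y_{j+1}.
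\]
In the sum over $j$, the coefficient of $y_j$ is $c_j-c_{j+1}+m-2j=m-N$. Thus
$Y=\sum_jy_j$ satisfies
\begin{equation}\label{eq:bochner}
 \Delta Y=(m-N)Y+\sum_{j=0}^NR_j\ \ge0.
\end{equation}
By Lemma~\ref{lem:cover}, $Y$ is bounded. It therefore extends across the
finite set $B\setminus U^\circ$ to a subharmonic function on the compact curve
$B$, and so it is constant. As $Y>0$, identity \eqref{eq:bochner} gives $m=N$
and $R_j=0$ for all $j$. Hence $\nabla u_j=0$ and $\theta^*u_j=c_ju_{j-1}$.
Pairing the last equation with $u_{j-1}$ gives $\|u_j\|^2=c_j\|u_{j-1}\|^2$ for
$j\ge1$. Finally, $c_1\cdots c_N=(N!)^2$.
\end{proof}

\subsection{The bicanonical form}\label{sec:q}
Let $\cQ$ be the vector space of algebraic sections $q$ of
$\omega^2\otimes p^*K^{-N}$ for which $I(q)=\int_{V_b}|q|$ is bounded on $U$.
Since $K^N$ has curvature $2N$, the nonzero elements of $\cQ$ are bounded
bicanonical forms of weight $N$.

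\begin{lemma}\label{lem:schwarz}
Every $q\in\cQ$ satisfies $|\lambda(q)|\le I(q)$ on $U$.
\end{lemma}

\begin{proof}
For $q\ne0$, apply Section~\ref{sec:bochner} with $s=q$, $\nu=2$ and $A^2=K^N$.
We may take $\eta=u_0$ in \eqref{eq:pairing}. The Cauchy--Schwarz inequality
and Proposition~\ref{prop:bochner} give
\[
 2\,N!\,|\lambda(q)|\le\|u_N\|\,\|u_0\|=N!\,\|u_0\|^2=2\,N!\,I(q)
\]
on $U^\circ$. The assertion on $U$ follows by continuity.
\end{proof}

\begin{proposition}\label{prop:q}
For every bounded $\nu$-canonical form $s$ of weight $N$, there is a $q\in\cQ$
with
\[
 |q|=|s|^{2/\nu}\ \text{ on }V,\qquad |\lambda(q)|=I(q)\ \text{ on }U.
\]
\end{proposition}

\begin{proof}
Complex conjugation exchanges $\cH^N$ and $\cH^0$, and it commutes with
$\nabla$ by (H2). The metric of a Hermitian line bundle identifies its
conjugate with its dual, compatibly with the connections. So, by
Proposition~\ref{prop:bochner},
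\[
 \eta:=\overline{u_N}/N!
\]
is a parallel, hence holomorphic, section of $\cH^0\otimes K^{-N}\otimes A$,
and $\|\eta\|=\|u_0\|$.

An element $\zeta\in G$ multiplies $u_0$ by $\zeta$ and commutes with the Higgs
field. It therefore multiplies $u_N$ by $\zeta$ and $\eta$ by $\bar\zeta$. Thus
$u_0\eta$ is $G$-invariant. It follows that $u_0\eta=\pi^*q$ for a holomorphic
section $q$ of $\omega^2\otimes p^*K^{-N}$ on $p^{-1}(U^\circ)\cap\{s\ne0\}$.
For $b\in U^\circ$,
\begin{equation}\label{eq:L2}
 \int_{V_b}\frac{|q|^2}{|s|^{2/\nu}}=\frac{\|\eta\|^2}{\nu}=I(s).
\end{equation}

We check that $q\in\cQ$. The density $|s|^{2/\nu}$ is locally bounded on $V$.
By \eqref{eq:L2} and Fubini's theorem, the coefficient of $q$ is locally square
integrable on $V$, so $q$ extends holomorphically to $V$. By \eqref{eq:L2} and
Cauchy--Schwarz, $I(q)\le I(s)$ is bounded. Near a point of $D$, the relative
bicanonical form $q_0=q\otimes(dt/t)^N$ therefore satisfies
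\begin{equation}\label{eq:growth}
 \int_{V_t}|q_0|=O\bigl(\ell(t)^N\bigr).
\end{equation}
Let $\overline V\to B$ be a smooth projective compactification of $p$. By
\eqref{eq:growth}, the section $q_0\,(dt)^2$ of $\omega_{\overline V}^2$ is
integrable near the fibre $t=0$, so it has at most simple poles along that
fibre. Hence $q$ is meromorphic on $\overline V$, and it is algebraic by GAGA.

The left side of \eqref{eq:pairing} is $\|u_N\|^2/N!=\nu\,N!\,I(s)$. Together
with Lemma~\ref{lem:schwarz}, this gives $I(s)=|\lambda(q)|\le I(q)$ on
$U^\circ$. By \eqref{eq:L2},
\[
 \int_{V_b}\Bigl(|s|^{1/\nu}-\frac{|q|}{|s|^{1/\nu}}\Bigr)^2=2I(s)-2I(q)\le0.
\]
This proves both assertions over $U^\circ$, and they extend to $U$ by
continuity.
\end{proof}

\begin{corollary}\label{cor:unique}
Any two bounded $\nu$-canonical forms $s,s'$ of weight $N$ on $V$ have the same
zero set.
\end{corollary}

\begin{proof}
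Let $q,q'\in\cQ$ be given by Proposition~\ref{prop:q}, and fix $b\in U$.
Multiply $q$ and $q'$ by constants of modulus one so that $\lambda(q)=I(q)>0$
and $\lambda(q')=I(q')>0$ at $b$. By Lemma~\ref{lem:schwarz},
\[
 \int_{V_b}\bigl(|q|+|q'|\bigr)=\lambda(q+q')(b)\le\int_{V_b}|q+q'|.
\]
So the triangle inequality is an equality at every point of $V_b$. The nonzero
meromorphic function $q'/q$ on the connected manifold $V_b$ is then real, hence
constant. Thus $q$ and $q'$ have the same zeros on $V_b$, and so do $s$ and
$s'$.
\end{proof}

\subsection{Determinants and the strict inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The sheaf $W$ is torsion free on a curve, hence locally free. Put $r=\rk W$ and
suppose that $\mu(W)\ge n\nu d/2$. We must show that equality holds and that
$r=1$. Antisymmetrization gives an inclusion
\[
 L=(\det W)^{2}\hookrightarrow W^{\otimes r}\otimes W^{\otimes r}
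 \hookrightarrow E_\nu^{\otimes2r}.
\]
Apply Lemma~\ref{lem:bounded} with $k=2r$. We obtain a bounded form $s$ on the
$2r$-fold fibre power $V$, of weight
\[
 m=\frac{4r\mu(W)}{\nu d}\ge2rn=N.
\]
Proposition~\ref{prop:bochner} gives $m=N$, which proves \eqref{eq:weak}.

For general $b\in U$, a basis of the fibre $W_b$ gives linearly independent
forms $w_1,\dots,w_r$ in $H^0(X_b,\omega_{X_b}^\nu)$. Up to a nonzero constant,
\[
 s|_{V_b}=\delta(x_1,\dots,x_r)\,\delta(x_{r+1},\dots,x_{2r}),\qquad
 \delta(x_1,\dots,x_r)=\det\bigl(w_i(x_j)\bigr).
\]
By linear independence, there are points $a_1,\dots,a_r\in X_b$ with
$\delta(a_1,\dots,a_r)\ne0$. Then $s$ does not vanish at
$(a_1,\dots,a_r,a_1,\dots,a_r)$. A permutation of the factors of $V$ carries
$s$ to another bounded form of weight $N$. By Corollary~\ref{cor:unique}, $s$
vanishes at no rearrangement of this point. But if $r\ge2$, it vanishes at
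every rearrangement that begins with $a_1,a_1$. Hence $r=1$.

Finally, suppose that the bound is attained. The maximal destabilizing
subbundle then has slope $n\nu d/2$, so it has rank one. It contains every
subsheaf of that slope, and such a subsheaf equals it because their degrees
agree.
\end{proof}

\section{The equality case in every fibre dimension}\label{sec:equality}
We now apply Proposition~\ref{prop:q} to the family $f$ itself. The $k$-th
power of an invertible subsheaf of $E_a$ is regarded as a subsheaf of $E_{ka}$
by multiplication of forms.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Let $s\in H^0(X,\omega_{X/B}^\nu\otimes f^*L_\nu^{-1})$ correspond to the
inclusion of $L_\nu$. By Lemma~\ref{lem:bounded}, it restricts to a bounded
form of weight $n$ on $V=f^{-1}(U)$. Let $q$ be given by
Proposition~\ref{prop:q}. It is a rational section of
$\omega_{X/B}^2\otimes f^*\Omega^{-n}$, regular on $V$. The fibres of $f$ are
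reduced, so a pole along a component of a singular fibre would give
$\int_{X_t}|q_0|\ge c/|t|$ with $c>0$. This contradicts \eqref{eq:growth}.
Thus $q$ is regular on $X$, and it defines a subsheaf $L_2\simeq\Omega^n$ of
$E_2$, of degree $nd$. If $\nu=2k$, the uniqueness in Theorem~\ref{thm:strict}
gives $L_\nu=L_2^k$. This proves (1).

Suppose that $\nu=2k+1$. Uniqueness in $E_{2\nu}$ gives $L_\nu^2=L_2^\nu$, so
$2\dv(s)=\nu\dv(q)$ on $X$. Then $\dv(s/q^k)=\frac12\dv(q)$ is effective.
Hence $s/q^k$ embeds the line bundle $L_1=L_\nu\otimes L_2^{-k}$, of degree
$nd/2$, in $E_1$. Uniqueness in $E_\nu$ gives $L_\nu=L_1^\nu$. This proves (2).

For (3), recall that the Teichm\"uller norm on $H^1(X_b,T_{X_b})$ is dual to
the $L^1$ norm on quadratic differentials. The equality $|\lambda(q)|=I(q)>0$
shows that the lifted classifying map, from the unit disc to Teichm\"uller
space, sends unit tangent vectors to vectors of norm at least one. The norm is
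also at most one, because the Teichm\"uller and Kobayashi metrics agree
\cite{Roy71}. A holomorphic disc in Teichm\"uller space that is isometric at
one point is a Teichm\"uller disc \cite[Theorem~5]{EKK94}. So the image of the
algebraic curve $U$ in $\mathcal M_g$ is a Teichm\"uller curve.
\end{proof}

\end{document}
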